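\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\KK}{\mathbb K}\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}\newcommand{\cT}{\mathcal T}
\newcommand{\TL}{\mathsf{TL}}\newcommand{\dTL}{\mathsf{dTL}}
\newcommand{\sB}{\mathsf B}\newcommand{\sE}{\mathsf E}\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}\newcommand{\sH}{\mathsf H}\newcommand{\sI}{\mathsf I}
\newcommand{\sK}{\mathsf K}\newcommand{\sM}{\mathsf M}\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}\newcommand{\sQ}{\mathsf Q}\newcommand{\sT}{\mathsf T}
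\newcommand{\sY}{\mathsf Y}\newcommand{\sZ}{\mathsf Z}
\newcommand{\conv}{\circledast}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\add}{add}

\begin{document}

\title[Representation type and fusion for TL algebras]{Representation type and fusion of indecomposable modules\\ for the Temperley-Lieb algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellet\^ete, Ridout and Saint-Aubin classified the indecomposable modules of the complex Temperley-Lieb algebras $\TL_n$ and $\dTL_n$ and computed their restriction and induction by one strand. Both results are extended here. First, the representation type of every block is determined in every characteristic $p>0$. The complex list of indecomposables stays complete precisely when the block has at most $p$ standard modules. With $p+1$ standard modules, there are exactly three more indecomposables. All larger blocks are wild, except for $\TL_6(0)$ in characteristic $2$, which is tame. Second, over $\CC$, a single formula decomposes the fusion product of any two indecomposable modules, and also the adjoint fusion quotient. Induction and restriction are the cases in which one factor is the algebra on one strand.
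\end{abstract}

\maketitle

\section{Introduction}

This paper pursues two goals, each for both the Temperley-Lieb algebras $\TL_n(\beta)$ and the dilute algebras $\dTL_n(\beta)$. Write $\cA_n$ for either. Over $\CC$, Bellet\^ete, Ridout and Saint-Aubin \cite{BRS} proved that every indecomposable $\cA_n$-module is projective or is a ``zigzag'' module, of type $\sB$ or $\sT$. The first goal is to settle what becomes of this theorem over an arbitrary algebraically closed field. Theorem~\ref{thm:class} gives the representation type of every block and lists the indecomposables of all the blocks of finite type. These include a family of blocks with no complex analogue. Exactly one algebra is tame; we prove this, but do not list its indecomposables.

The second goal concerns restriction and induction, which are computed in \cite{BRS} for the inclusions $\cA_n\subset\cA_{n+1}$. Working over $\CC$, we treat all the inclusions $\cA_m\otimes\cA_n\subset\cA_{m+n}$. Induction along these is the fusion product of Read and Saleur \cite{RS}. Theorem~\ref{thm:fusion}, with Proposition~\ref{prop:reduce}, decomposes this product and its right adjoint for every pair of indecomposables, with no condition on $m$ or $n$.

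In positive characteristic, much is known about the standard modules of $\TL_n$; see Spencer \cite{Spe} for their composition factors and Martin, Sen\'ecal and Spencer \cite{MSS} for their submodules. The closely related category of tilting modules for quantum $\mathfrak{sl}_2$ has been presented by a quiver with relations \cite{AT,TW,STWZ}. The representation types of the Schur and $q$-Schur algebras are also known \cite{DEMN,EN}. Those of $GL_2$ are essentially Ringel dual to the $\TL_n$, but Ringel duality does not preserve representation type: the Schur algebra $S(2,4)$ is tame in characteristic $2$, whereas its dual is one of our blocks of finite type. We know of no earlier determination of the representation type of $\TL_n$ or $\dTL_n$ in positive characteristic.

Many fusion products were computed by Gainutdinov and Vasseur \cite{GV}. The most complete results that we know are those of Bellet\^ete \cite{Bel}. He fused the projective, standard and irreducible modules with one another, and certain zigzags with projective and standard modules, leaving the remaining products as an open problem. Our solution uses two earlier ideas. One is the passage to a limit category $n\to\infty$, as in Gainutdinov and Saleur \cite{GS}. The other is the comparison with the quantum group, whose indecomposable modules were tensored by Bushlanov, Gainutdinov and Tipunin \cite{BGT}. The quantum group does not see the first irreducible of each non-critical orbit. Recovering its contribution is the main new step.

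Section~\ref{sec:tilt} recalls the relation with tilting modules and derives the few facts about their morphisms that are needed. Section~\ref{sec:class} treats the finite, wild and tame blocks in turn. Section~\ref{sec:fusion} proves the fusion rule and closes with examples.

\section{Tilting, projective and irreducible modules}\label{sec:tilt}

Let $\KK$ be algebraically closed of characteristic $p\ge0$. Modules are finite-dimensional and $n\ge1$. Put $[a]_z=z^{a-1}+z^{a-3}+\dots+z^{1-a}$ and choose $q\in\KK^\times$ with $\beta=-q-q^{-1}$. If $[a]_q\ne0$ for all $a\ge1$, then $\cA_n$ is semisimple, so we exclude this case.
\begin{center}
\emph{Throughout, $\ell\ge2$ is the least positive integer with $[\ell]_q=0$.}
\end{center}

\subsection{The tilting modules}

Let $\cC$ be the rigid braided category of finite-dimensional modules of type $1$ over Lusztig's quantum group $U_q(\mathfrak{sl}_2)$. For $k\ge0$, it has irreducible, Weyl, dual Weyl and indecomposable tilting modules $L(k)$, $\Delta(k)$, $\nabla(k)$ and $T(k)$, with $\ch\Delta(k)=\ch\nabla(k)=[k+1]_z$. Let $\cT\subset\cC$ be the category of tilting modules and let $V=T(1)$. A bar marks the corresponding modules for the group $SL_2(\KK)$. If $p>0$, this is the case $q=1$, $\ell=p$. If $p=0$, then $\bar T(a)=\bar L(a)$ has dimension $a+1$. The following facts are standard \cite{Don,STWZ}.

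\begin{proposition}\label{prop:facts}\leavevmode
\begin{enumerate}
\item The Temperley-Lieb category is monoidally equivalent to the full subcategory of $\cT$ on the $V^{\otimes n}$, and $T(n)$ is a direct summand of $V^{\otimes n}$.
\item For $T,T'\in\cT$, we have $\dim\Hom(T,T')=\sum_k(T:\Delta(k))\,(T':\Delta(k))$.
\item $T(k)=\Delta(k)=L(k)$ for $k<\ell$, and $\ch T(\ell+r-1)=[\ell+r]_z+[\ell-r]_z$ for $0<r<\ell$.
\item The Frobenius twist $M\mapsto M^F$ is a faithful exact functor from $SL_2(\KK)$-modules to $\cC$ that multiplies weights by $\ell$. Moreover,
\begin{align*}
L(a\ell+r-1)&\simeq L(r-1)\otimes\bar L(a)^F&&(a\ge0,\ 0<r\le\ell),\\
T(a\ell+r-1)&\simeq T(\ell+r-1)\otimes\bar T(a-1)^F&&(a\ge1,\ 0\le r<\ell).
\end{align*}
\end{enumerate}
\end{proposition}

A dilute diagram is an ordinary diagram between two chosen subsets of the nodes. Hence $\cA_n\simeq\End(X^{\otimes n})$, with $X=V$ for $\TL_n$ and $X=\KK\oplus V$ for $\dTL_n$. We identify $\cA_n$ with its opposite through the reflection $\dag$ that exchanges the two sides of a diagram. Then $\Hom(X^{\otimes n},-)$ is an equivalence from $\add X^{\otimes n}$ to the category of projective $\cA_n$-modules.

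Let $\Lambda_n$ be $\{0,\dots,n\}$ for $\dTL_n$, and its subset of elements congruent to $n$ modulo $2$ for $\TL_n$. It indexes the standard modules. We call $\TL_n(0)$ with $n$ even \emph{degenerate}, and put $\Lambda_{n,0}=\Lambda_n\setminus\{0\}$ in this case and $\Lambda_{n,0}=\Lambda_n$ otherwise. Note that $V^{\otimes k}$ is a retract of $V^{\otimes(k+2)}$ unless $k=0$ and $\beta=0$, and that every composite $\KK\to V^{\otimes n}\to\KK$ vanishes if $\beta=0$. The indecomposable summands of $X^{\otimes n}$ are therefore the $T(k)$ with $k\in\Lambda_{n,0}$. Write $\sP(k)$ for the corresponding projective and $\sI(k)$ for its irreducible head.

\subsection{Their orbits}

An integer $k\ge0$ is \emph{critical} if $\ell$ divides $k+1$. When $p=0$, a critical $k$ is alone in its orbit. In all other cases, let $e$ be the first term of $\ell,\ell p,\ell p^2,\dots$ that does not divide $k+1$. The \emph{orbit} of $k$ then consists of the $k'\ge0$ with $k'+1\equiv\pm(k+1)\bmod 2e$. Its elements $k_0<k_1<\cdots$ satisfy
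\[
k_a+1=ae+r_a,\qquad r_a=\begin{cases}r,&a\text{ even},\\ e-r,&a\text{ odd},\end{cases}\qquad\text{where }r=k_0+1.
\]
Once an orbit is fixed, we write $T_a$, $\Delta_a$, $\nabla_a$, $\sP_a$ and $\sI_a$ for $T(k_a)$, $\Delta(k_a)$, and so on.

For a non-critical orbit and $a\ge1$, Proposition~\ref{prop:facts} gives
\begin{equation}\label{eq:char}
\ch\bar T(a-1)=\sum_w[w]_z\quad\Longrightarrow\quad\ch T_a=\sum_w\bigl([w\ell+r_a]_z+[w\ell-r_a]_z\bigr).
\end{equation}
As $w\equiv a\bmod2$, all Weyl factors of $T_a$ lie in its orbit. They include $\Delta_a$ and $\Delta_{a-1}$.

The critical orbits bring nothing new when $p>0$. Indeed, the functor $T(\ell-1)\otimes(-)^F$ is faithful, sends $\bar T(a-1)$ to $T(a\ell-1)$ and sends the character $[w]_z$ to $[w\ell]_z$. It is thus full on tilting modules, by Proposition~\ref{prop:facts}(ii). It matches an orbit for $SL_2(\KK)$ with $e=p^i$ to an orbit with $e=\ell p^i$, preserving the index $a$. By induction on $i$, \emph{statements about the Weyl factors and morphisms of the $T_a$ need only be proved for non-critical orbits.}

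It follows that the blocks of $\cA_n$ correspond to the orbits that meet $\Lambda_{n,0}$. Given a block, let $s$ be the largest index with $k_s\le n$, so that the block has $s+1$ standard modules. It is Morita equivalent to $\End(T_0\oplus\dots\oplus T_s)$, with $T_0$ omitted in the degenerate case.

\subsection{Their Hom-groups}

The next two lemmas may be extracted from the presentations in \cite{AT,TW,STWZ}. We give short direct proofs.

\begin{lemma}\label{lem:zigzag}
Let $a$ run over $1,\dots,p$, or over all positive integers if $p=0$. There are maps $u_a\colon T_{a-1}\to T_a$ and $d_a\colon T_a\to T_{a-1}$ such that the identities, the $u_a$, the $d_a$ and the $u_ad_a$ form a basis for the morphisms among $T_0$ and these $T_a$. The composites $u_{a+1}u_a$ and $d_ad_{a+1}$ vanish, as do all composites of three of the maps $u_a$, $d_a$. Finally, $d_au_a=0$ if $a\in\{1,p\}$, and otherwise $d_au_a$ is a non-zero multiple of $u_{a-1}d_{a-1}$.
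\end{lemma}

\begin{proof}
In this range, $\ch\bar T(a-1)=[a]_z$. By \eqref{eq:char}, there are exact sequences
\[
0\to\Delta_a\to T_a\to\Delta_{a-1}\to0,\qquad0\to\nabla_{a-1}\to T_a\to\nabla_a\to0.
\]
Define $u_a\colon T_{a-1}\twoheadrightarrow\nabla_{a-1}\hookrightarrow T_a$ and $d_a\colon T_a\twoheadrightarrow\Delta_{a-1}\hookrightarrow T_{a-1}$. For every $b$, the composite $\Delta_b\to T_b\to\nabla_b$ has image $L(k_b)$. In particular, the nilpotent map $u_ad_a$ is non-zero. Proposition~\ref{prop:facts}(ii) now gives the basis and $u_{a+1}u_a=d_ad_{a+1}=0$. Triple composites vanish because a nilpotent endomorphism annihilates a one-dimensional Hom-group.

We have $d_au_a=0$ if and only if $\nabla_{a-1}\subseteq\Delta_a$ inside $T_a$. The intersection of these two submodules is the kernel of $\Delta_a\to\nabla_a$. So the condition is that $\dim L(k_a)=\dim\Delta_a-\dim\nabla_{a-1}=2r_a$, that is, $\dim\bar L(a)=2$. This dimension is $2$ for $a=p$ and is $a+1$ for the other $a$ in our range. When $d_au_a\ne0$, it spans the radical of $\End(T_{a-1})$.
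\end{proof}

\begin{lemma}\label{lem:local}
If $p>0$, then the Weyl factors of $T_{p+1}$ are $\Delta_{p+1}$, $\Delta_p$, $\Delta_{p-1}$ and $\Delta_{p-2}$, and $\End(T_{p+1})\simeq\KK[x,y]/(x^2,y^2)$.
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:char} with $\ch\bar T(p)=[p+1]_z+[p-1]_z$. It implies that $\dim\End(T_{p+1})=4$. This algebra contains $\End(T(\ell+r_{p+1}-1))\otimes\End(\bar T(p))$, and each factor is local of dimension $2$.
\end{proof}

\section{The indecomposable modules in arbitrary characteristic}\label{sec:class}

\subsection{The blocks of finite type}

Fix a block with $p=0$ or $s\le p$. By Lemma~\ref{lem:zigzag}, it has modules with the following Loewy diagrams, in which arrows point towards the socle and alternate in direction:
\[
\sB_a^l\colon\ \sI_a\leftarrow\sI_{a+1}\rightarrow\sI_{a+2}\leftarrow\cdots\ \sI_{a+l},\qquad\qquad
\sT_a^l\colon\ \sI_a\rightarrow\sI_{a+1}\leftarrow\sI_{a+2}\rightarrow\cdots\ \sI_{a+l}.
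\]
Here $0\le a\le a+l\le s$, with $a\ge1$ in the degenerate case, and $\sB_a^0=\sT_a^0=\sI_a$. These are the \emph{zigzags} of \cite{BRS}. When $s=p$, the relation $d_pu_p=0$ allows four further modules:
\[
\sE^{\epsilon\eta}\colon\ (\sI_p\leftarrow)\ \sI_{p-1}\rightarrow\sI_{p-2}\rightarrow\sI_{p-1}\ (\leftarrow\sI_p),\qquad\epsilon,\eta\in\{0,1\}.
\]
The left $\sI_p$ is present if $\epsilon=1$ and the right one if $\eta=1$. In the degenerate case with $p=2$, the middle factor is omitted and one arrow joins the two copies of $\sI_1$. Note that $\sE^{10}=\sP_{p-1}$.

\begin{proposition}\label{prop:finite}
If $p=0$ or $s<p$, then the indecomposables of the block are the zigzags and the $\sP_a$ with $1\le a\le s$. If $s=p>0$, then they are these together with $\sE^{00}$, $\sE^{01}$ and $\sE^{11}$.
\end{proposition}

\begin{proof}
Let $1\le a\le s$ with $(a,s)\ne(p-1,p)$. Lemma~\ref{lem:zigzag} shows that $\sP_a$ has irreducible socle $\sI_a$, spanned by $u_ad_a$. As the Cartan matrix is symmetric, $\sP_a$ has the same length as the injective hull of $\sI_a$, so it is injective. An indecomposable on which $u_ad_a$ acts non-trivially contains a copy of $\sP_a$ and is therefore $\sP_a$.

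Every other indecomposable is a module over the quotient of the basic algebra by these elements $u_ad_a$. The quiver of the quotient is a line with a pair of opposite arrows between neighbours. Its relations kill all paths of length two, except for $u_{p-1}d_{p-1}$ when $s=p$. (In the degenerate case with $s=p=2$, this element is a loop of the quiver instead.) The quotient is thus a string algebra, whose indecomposables are given by its strings and bands \cite{BR}.

A string that avoids the exceptional path alternates in direction and cannot turn back, so it gives a zigzag. The exceptional path can be prolonged at either end only by an arrow joining $p-1$ and $p$, directed as in $\sE^{11}$. No further prolongation is possible, since $p$ is the last vertex. This gives the four $\sE^{\epsilon\eta}$. There are finitely many strings, hence no bands.
\end{proof}

\subsection{The wild blocks}

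We use two standard criteria \cite[Ch.~I]{Erd}. If $f$ is an idempotent of an algebra $\Gamma$ and $f\Gamma f$ is wild, or of infinite type, then so is $\Gamma$. Also, $\Gamma$ is wild if its separated quiver has a component that is neither Dynkin nor Euclidean.

\begin{proposition}\label{prop:wild}
If $p>0$ and $s>p$, then the block is wild, unless it is degenerate with $p=2$ and $s=3$.
\end{proposition}

\begin{proof}
Put $c=p+1$. Let $a=p-2$, except in the degenerate case with $p=2$, where $s\ge4$ and we let $a=4$. In the latter case $\ch\bar T(3)=[4]_z$, so $T_4$ has Weyl factors $\Delta_4$ and $\Delta_3$. In both cases, $T_a$ belongs to the block and Lemma~\ref{lem:local} shows that $\Hom(T_a,T_c)$ and $\Hom(T_c,T_a)$ are one-dimensional.

Consider $\Gamma=\End(T_a\oplus T_c)$. These two Hom-groups are annihilated by the radicals of $\End(T_a)$ and $\End(T_c)$, so each gives an arrow in the quiver of $\Gamma$. For the same reason, a composite $T_c\to T_a\to T_c$ lies in the socle $\KK xy$ of $\End(T_c)$. Thus $x$ and $y$ give two loops at $c$. One component of the separated quiver of $\Gamma$ therefore properly contains the Kronecker quiver. So $\Gamma$ is wild, and so is the block.
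\end{proof}

\subsection{The tame block}

The case left aside is $\TL_6(0)$ in characteristic $2$, which has a single block.

\begin{proposition}\label{prop:tame}
In characteristic $2$, $\TL_6(0)$ is tame and of infinite type.
\end{proposition}

\begin{proof}
The basic algebra is $\Gamma=\End(T_1\oplus T_2\oplus T_3)$. It has infinite type because $\End(T_3)$ does, by Lemma~\ref{lem:local}. Here $q=1$ and, with $R=V\otimes V$,
\[
T_1=R,\qquad T_2=T_1\otimes V^F,\qquad T_3=R\otimes R^F=T_2\otimes V^F,\qquad
\bigl(\dim\Hom(T_a,T_b)\bigr)=\begin{pmatrix}2&1&2\\1&2&2\\2&2&4\end{pmatrix}.
\]
Let $\iota\colon\KK\to R$ and $\varepsilon\colon R\to\KK$ be the cup and the cap, so that $\varepsilon\iota=0$. Let $y_a\in\End(T_a)$ act as $\iota\varepsilon$ on the first factor $R$. By Lemma~\ref{lem:zigzag}, $d_2u_2=0$, and we may rescale so that $u_2d_2=y_2$. Define
\[
v=1\otimes\iota^F\colon T_1\to T_3,\quad\bar v=1\otimes\varepsilon^F\colon T_3\to T_1,\quad
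w=d_2\otimes1\colon T_3\to T_2,\quad\bar w=u_2\otimes1\colon T_2\to T_3.
\]
Then $\bar ww=y_3$. Together with $x=v\bar v$, this element generates $\End(T_3)$, as in Lemma~\ref{lem:local}. We also have
\begin{equation}\label{eq:rel}
\bar vv=0,\qquad w\bar w=0,\qquad y_1^2=0,\qquad vy_1=\bar wwv,\qquad y_1\bar v=\bar v\bar ww.
\end{equation}

The maps $wv$ and $\bar v\bar w$ correspond to $d_2$ and $u_2$ under the self-duality of $V^F$. They are thus non-zero multiples of $u_2$ and $d_2$, respectively, whence $wx\bar w\ne0$. The pairs $\{v,y_3v\}$, $\{\bar v,\bar vy_3\}$, $\{w,wx\}$, $\{\bar w,x\bar w\}$ and $\{1,wx\bar w\}$ are therefore bases of the Hom-groups that contain them. So the subalgebra $\Gamma_0$ generated by $v,\bar v,w,\bar w$ and the three identities contains every $\Hom(T_a,T_b)$ with $(a,b)\ne(1,1)$. On the other hand, $\bar v\End(T_3)v=0$ by \eqref{eq:rel}. Hence $\Gamma=\Gamma_0\oplus\KK y_1$.

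Take a basis of $\Gamma_0$ consisting of paths and adjoin $ty_1$, for $t\in\KK^\times$. By \eqref{eq:rel}, the structure constants of $\Gamma$ in this basis are polynomials in $t$. Setting $t=0$ gives a degeneration of $\Gamma$, generated by the same five arrows, in which $\bar vv$, $w\bar w$, $y_1^2$, $vy_1$ and $y_1\bar v$ all vanish. This algebra is special biserial, so it is not wild \cite{WW}. By Geiss' theorem \cite{Gei}, an algebra with a degeneration that is not wild is itself not wild.
\end{proof}

\subsection{The classification}

The three propositions together prove the first main result.

\begin{theorem}\label{thm:class}
Consider a block of $\TL_n(\beta)$ or $\dTL_n(\beta)$ with $s+1$ standard modules, over an algebraically closed field of characteristic $p$.
\begin{enumerate}
\item If $p=0$ or $s<p$, then its indecomposable modules are the zigzags and $\sP_1,\dots,\sP_s$.
\item If $s=p>0$, then there are exactly three more, namely $\sE^{00}$, $\sE^{01}$ and $\sE^{11}$.
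\item If $s>p>0$, then the block is wild, except for $\TL_6(0)$ with $p=2$, which is tame of infinite type.
\end{enumerate}
\end{theorem}

\noindent The case $\KK=\CC$ is the classification of \cite{BRS}.

\begin{corollary}
Let $p>0$. For $n$ odd, $\TL_n(0)$ has finite type if and only if $n<2p(p+1)$. In every other case, $\cA_n$ has finite type if and only if $n<\ell(p+1)$.
\end{corollary}

\begin{proof}
The type is infinite if and only if $\Lambda_n$ contains the element $k_{p+1}=(p+1)e+r_{p+1}-1$ of some orbit. The least such element is $\ell(p+1)$. If $\ell\ge3$, then $\ell(p+1)+1$ also occurs, so parity plays no role. If $\ell=2$, that is $\beta=0$, then the odd $k$ are the critical ones. The least odd value then has $e=2p$ and $r_{p+1}=2$.
\end{proof}

\section{The fusion of indecomposable modules}\label{sec:fusion}

\begin{center}
\emph{From now on, $\KK=\CC$.}
\end{center}
For modules $\sM$, $\sN$ and $\sM'$ over $\cA_m$, $\cA_n$ and $\cA_{m+n}$, the \emph{fusion product} and \emph{fusion quotient} \cite{RS,Bel} are
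\[
\sM\times\sN=\cA_{m+n}\otimes_{\cA_m\otimes\cA_n}(\sM\otimes\sN),\qquad\sM'\div\sN=\Hom_{\cA_n}(\sN,\sM').
\]
In the quotient, $\cA_n$ acts on the last $n$ strands and the result is an $\cA_m$-module. For $\sN=\cA_1$, these are the induction and restriction of \cite{BRS}. We proceed in three steps: we remove the dependence on $m$ and $n$, compute the part of the answer seen by the quantum group, and then recover the rest.

\subsection{Removing the dependence on $m$ and $n$}

Let $\cF$ be the category of contravariant linear functors $\sF$ from $\cT$ to vector spaces with $\sum_k\dim\sF(T(k))<\infty$. Its projectives are the $\sY_T=\Hom(-,T)$. We now write $\sP(k)$ for $\sY_{T(k)}$ and $\sI(k)$ for its head. Call $T$ and $\sY_T$ \emph{negligible} if $T$ is a sum of modules $T(k)$ with $k\ge\ell-1$.

The non-critical orbits are indexed by $r=k_0+1\in\{1,\dots,\ell-1\}$, and we add $r$ as a first subscript. The proof of Proposition~\ref{prop:finite} applies with $s=\infty$. It shows that the indecomposables of $\cF$ are the negligible $\sP(k)$, which are also injective, and the zigzags $\sB_{r,a}^l$ and $\sT_{r,a}^l$ with $a,l\ge0$. The latter include $\sP_{r,0}=\sT_{r,0}^1$.

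The rule $\sY_T\conv\sY_{T'}=\sY_{T\otimes T'}$ extends uniquely to a bifunctor $\conv$ on $\cF$ that is right-exact in each variable. This is Day's convolution \cite{Day}, and it is commutative because $\cT$ is braided. There are also functors
\[
\sF\mapsto\sF|_n=\sF(X^{\otimes n}),\qquad\sM\mapsto\widehat\sM=\Hom(-,X^{\otimes n})\otimes_{\cA_n}\sM
\]
between $\cF$ and the $\cA_n$-modules. The first is exact and deletes from a Loewy diagram the factors $\sI(k)$ with $k\notin\Lambda_{n,0}$. Finally, let $\sM^\vee$ be the dual of $\sM$ twisted by $\dag$. This duality exchanges $\sB$ with $\sT$ and fixes the negligible projectives \cite{BRS}.

\begin{proposition}\label{prop:reduce}\leavevmode
\begin{enumerate}
\item We have $\sM\times\sN\simeq(\widehat\sM\conv\widehat\sN)|_{m+n}$ and $\sM'\div\sN\simeq\bigl((\widehat{{\sM'}^\vee}\conv\widehat\sN)|_m\bigr)^\vee$.
\item If $\sM$ is the projective $\cA_n$-module $\sP(k)$, then $\widehat\sM=\sP(k)$. If $\sM$ is a zigzag, then $\widehat\sM$ is the zigzag obtained as follows: whenever an end of $\sM$ lies in the head, and its outer neighbour in the orbit exists but is not in $\Lambda_{n,0}$, append this neighbour to the socle.
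\end{enumerate}
\end{proposition}

\noindent Here and below, both ends of an irreducible module count as lying in its head.

\begin{proof}
Both sides of the first isomorphism are right-exact in $\sM$ and in $\sN$, and they agree naturally on free modules. They therefore agree in general.

For the second, put $\sG=\widehat{{\sM'}^\vee}$. There is a natural isomorphism $(\sG\conv\sY_T)(S)\simeq\sG(S\otimes T^*)$. Indeed, this is rigidity when $\sG$ is projective, and both sides are right-exact in $\sG$. Take $S=X^{\otimes m}$ and $T=X^{\otimes n}$. Right-exactness in $\sN$ gives $(\sG\conv\widehat\sN)|_m\simeq{\sM'}^\vee\otimes_{\cA_n}\sN$, where a diagram acts on the right through its rotation by a half-turn. This rotation is $\dag$ composed with the automorphism $\sigma$ that reverses the order of the strands. The dual module is thus $\Hom_{\cA_n}(\sN^\sigma,\sM')$. Now $\sigma$ preserves the number of through-strands, so it fixes every irreducible. An indecomposable is determined by its composition factors and head, so $\sN^\sigma\simeq\sN$.

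For (ii), right-exactness shows that $\sF\simeq\widehat{\sF|_n}$ whenever $\sF$ has a presentation by projectives $\sY_T$ with $T\in\add X^{\otimes n}$. This settles the projective case. Let $\sF$ be the zigzag described. Then $\sF|_n\simeq\sM$, and $\sF$ has the same head as $\sM$. A composition factor of its projective cover with label outside $\Lambda_{n,0}$ must be one of the appended neighbours, and it occurs only once. The kernel of the cover has therefore no such factor, so $\sF$ has a presentation of the required form.
\end{proof}

It remains to decompose $\sF\conv\sF'$ for indecomposable $\sF,\sF'\in\cF$.

\subsection{Interlude: the stable category of the quantum group}

Put $V_r=T(r-1)$ for $0<r<\ell$. Define the following sets, whose elements increase in steps of $2$:
\[
j*j'=\{|j-j'|+1,\dots,j+j'-1\},\qquad r\circ r'=\{|r-r'|+1,\dots,\min(r+r'-1,\,2\ell-r-r'-1)\}.
\]
The first is empty if $j=0$ or $j'=0$. We use the following known facts \cite{AT,BGT}. The category $\cC$ has enough projectives. They coincide with the injectives and with the negligible tilting modules, and they form a tensor ideal. The critical $T(k)$ are irreducible, while $T(k_j)$ is the projective cover of $L(k_{j-1})$ for $j\ge1$. Finally, $V_r\otimes V_{r'}\simeq\bigoplus_{t\in r\circ r'}V_t$ up to projective summands.

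Let $\pi\colon\cF\to\cC$ be the right-exact functor with $\pi\sY_T=T$. Then $\pi(\sF\conv\sF')\simeq\pi\sF\otimes\pi\sF'$. For $P$ negligible, $\Hom(P,\pi\sF)\simeq\sF(P)$, as both sides are right-exact and agree on projectives. If $\cC$ is identified with a category of functors on its projectives, then $\pi$ is just restriction. In particular, $\pi$ is exact and deletes the factors $\sI_{r,0}$ from a Loewy diagram. The proof of Proposition~\ref{prop:finite}, with $T_0$ omitted, shows that the non-projective indecomposables of $\cC$ are the images of the zigzags with $a\ge1$. Put $L_{r,j}=\pi\sI_{r,j}$, so that
\[
L_{r,0}=0,\qquad L_{r,1}=V_r,\qquad L_{r,j}=L(k_{j-1})\simeq V_{r_{j-1}}\otimes\bar L(j-1)^F\quad(j\ge1).
\]

Let $\Omega$ be the syzygy functor. It is an autoequivalence of the stable category $\underline\cC$, that is of $\cC$ modulo the maps that factor through projectives. The next lemma restates the non-projective part of the results of \cite{BGT} in terms of $\Omega$.

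\begin{lemma}\label{lem:stable}
Each non-projective indecomposable of $\cC$ is $\Omega^iL_{r,j}$ for unique $r$, $i\in\mathbb Z$ and $j\ge1$. This module is the image under $\pi$ of
\begin{equation}\label{eq:omega}
\sB^{2j-1}_{r,i-j+1}\ \ (i\ge j),\quad\ \sT^{2i}_{r,j-i}\ \ (0\le i<j),\quad\ \sB^{-2i}_{r,j+i}\ \ (-j<i<0),\quad\ \sT^{2j-1}_{r,1-i-j}\ \ (i\le-j).
\end{equation}
Moreover, up to projective summands,
\begin{equation}\label{eq:tensor}
\Omega^iL_{r,j}\otimes\Omega^{i'}L_{r',j'}\simeq\bigoplus_{t\in r\circ r'}\ \bigoplus_{J\in j*j'}\Omega^{i+i'}L_{t,J}.
\end{equation}
\end{lemma}

\begin{proof}
The syzygy of a zigzag $U$ in $\cC$ is a zigzag whose socle is the head of $U$. Its composition factors are found by subtracting those of $U$ from those of the projective cover. The result is that an end in the head moves outwards by one step and an end in the socle moves inwards by one step, except that a left end in the head at position $1$ stays there and drops to the socle. This rule takes the $i$-th module of \eqref{eq:omega} to the $(i+1)$-th. The list contains each zigzag with $a\ge1$ exactly once.

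Tensoring is exact and preserves projectives, so it suffices to prove \eqref{eq:tensor} for $i=i'=0$. By characters, the composition factors of $\bar L(j-1)^F\otimes\bar L(j'-1)^F$ are the $\bar L(J-1)^F$ with $J\in j*j'$. These $J$ all have the same parity, whereas only neighbours in an orbit have non-trivial extensions. The product is therefore semisimple. Now use the rule for $V_r\otimes V_{r'}$ and the identity $(\ell-r)\circ r'=\{\ell-t:t\in r\circ r'\}$.
\end{proof}

Define $\nu(i)=\max(i,1-i)$. Reading the socles from \eqref{eq:omega} gives
\begin{equation}\label{eq:hom}
\Hom(V_t,\Omega^iL_{r,j})=0\quad\text{unless }j=\nu(i).
\end{equation}

\subsection{The zigzags, their labels and their levels}

A zigzag $\sF$ in the orbit $r$ has \emph{label} $(i,j)$ if $\pi\sF\simeq\Omega^iL_{r,j}$ with $j\ge1$. The remaining zigzag $\sI_{r,0}$ is given the label $(0,0)$. The \emph{level} of $\sF$ is $0$ if $\sF=\sT_{r,0}^l$ for some $l\ge0$, it is $1$ if $\sF=\sT_{r,1}^l$ for some $l\ge0$, and it is $2$ otherwise. By \eqref{eq:omega}, each label with $j\ge1$ belongs to exactly one zigzag of level $2$:
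\[
\sZ^2_r(i,j)=\begin{cases}
\sB^{2j-1}_{r,i-j+1},&i\ge j-1,\\
\sT^{2i}_{r,j-i},&0\le i\le j-2,\\
\sB^{-2i}_{r,j+i},&-j\le i\le-1,\\
\sT^{2j-1}_{r,1-i-j},&i\le-j-1.
\end{cases}
\]
It belongs to one of level $1$ exactly when $j=\nu(i+1)$, and to one of level $0$ exactly when $j=\nu(i)$:
\[
\sZ^1_r(j-1,j)=\sT^{2j-2}_{r,1},\quad\ \sZ^1_r(-j,j)=\sT^{2j-1}_{r,1},\quad\ \sZ^0_r(j,j)=\sT^{2j}_{r,0},\quad\ \sZ^0_r(1-j,j)=\sT^{2j-1}_{r,0}.
\]
\begin{center}
\emph{If there is no zigzag of level $h$ and label $(i,j)$, then $\sZ^h_r(i,j)$ means $\sZ^2_r(i,j)$.}
\end{center}

The next two lemmas supply the information that $\pi$ loses.

\begin{lemma}\label{lem:level}
For $\sF\in\cF$, the numbers of indecomposable summands in the orbit $t$ of levels $0$ and $1$ are $\dim\Hom(\sF,\sI_{t,0})$ and $\dim\Ext^1(\sF,\sI_{t,0})$, respectively.
\end{lemma}

\begin{proof}
Both groups vanish on negligible projectives, so let $\sF$ be a zigzag in the orbit $t$. The first claim is the definition of level $0$. For the second, note that $\sI_{t,0}$ occurs in $\rad\sP_{t,a}$ only for $a=1$, and then once. So it occurs in the kernel of the projective cover of $\sF$ only if $\sI_{t,1}$ is in the head of $\sF$ and $\sI_{t,0}$ is not a factor of $\sF$. This means that $\sF=\sT^l_{t,1}$. In that case it occurs once, and $\sB^{l+1}_{t,0}$ is a non-split extension.
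\end{proof}

Thus, in the minimal presentation $\sY_{T'}\to\sY_T\to\sF\to0$ of a zigzag, $T'$ is negligible unless the level is $1$. Likewise, $T$ is negligible unless the level is $0$, in which case it is the sum of $V_r$ and a negligible module.

If $\sF=\sT^l_{r,0}$ with $l\ge1$, then there is an inclusion $\xi\colon\sY_{V_r}=\sT^1_{r,0}\to\sF$. It gives a map $\pi\xi\colon V_r\to\pi\sF$.

\begin{lemma}\label{lem:cup}
Let $\sF$ and $\sF'$ be zigzags of level $0$, in the orbits $r$ and $r'$, whose labels satisfy $\nu(i+i')\in j*j'$. For $t\in r\circ r'$, the restriction of $\pi\xi\otimes\pi\xi'$ to the summand $V_t$ of $V_r\otimes V_{r'}$ does not factor through a projective.
\end{lemma}

\begin{proof}
The hypothesis forces $j,j'\ge1$. The cokernel of $\xi$ is $\sT^{l-2}_{r,2}$, or zero if $l=1$. By \eqref{eq:omega}, its image under $\pi$ is $\Omega^{i-1}L_{r,b}$, where $b=j+1$ if $i=j$ and $b=j-1$ if $i=1-j$. We obtain a distinguished triangle
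\[
\Omega^iL_{r,b}\longrightarrow V_r\xrightarrow{\ \pi\xi\ }\pi\sF\longrightarrow\Omega^{i-1}L_{r,b}
\]
in $\underline\cC$, and similarly for $\sF'$ with $b'=j'\pm1$. Factor $\pi\xi\otimes\pi\xi'$ as
\[
V_r\otimes V_{r'}\longrightarrow V_r\otimes\pi\sF'\longrightarrow\pi\sF\otimes\pi\sF'.
\]
By \eqref{eq:tensor}, the fibre of the first map is a sum of modules $\Omega^{i'}L_{t',b'}$, and $b'\ne j'=\nu(i')$. The fibre of the second is a sum of modules $\Omega^{i+i'}L_{t',J}$ with $J\in b*j'$. These $J$ have the opposite parity to the elements of $j*j'$, so $J\ne\nu(i+i')$. By \eqref{eq:hom}, $V_t$ has no non-zero map to either fibre. Both maps therefore induce injections on $\Hom_{\underline\cC}(V_t,-)$. The split inclusion of the non-projective module $V_t$ is non-zero in $\underline\cC$, and the claim follows.
\end{proof}

\subsection{Their fusion}

Write $\chi(\sF)=\ch\pi\sF$. This is additive over composition factors, and $\chi(\sI_{r,a})=[\ell-r_a]_z\,[a]_{z^\ell}$. A negligible projective $\sQ$ is determined by $\chi(\sQ)$. Explicitly, if $\chi(\sQ)=\sum_kc(k)[k+1]_z$, then $\sP(k)$ has multiplicity $c(k)$ for $k$ critical. For a non-critical orbit, \eqref{eq:char} shows that $\sP(k_a)$ has multiplicity $c(k_a)-c(k_{a+1})+c(k_{a+2})-\cdots$.

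\begin{theorem}\label{thm:fusion}
Let $\sF$ and $\sF'$ be zigzags in the orbits $r$ and $r'$, with labels $(i,j)$ and $(i',j')$ and levels $h$ and $h'$. Then
\begin{equation}\label{eq:main}
\sF\conv\sF'\simeq\sQ\oplus\bigoplus_{t\in r\circ r'}\Bigl(\delta\,\sI_{t,0}\oplus\bigoplus_{J\in j*j'}\sZ_t^{h+h'}(i+i',J)\Bigr),
\end{equation}
where $\delta=1$ if $h=h'=0$ and $\nu(i+i')\notin j*j'$, and $\delta=0$ otherwise. Here $\sQ$ is the unique negligible projective for which $\chi$ of the right-hand side is $\chi(\sF)\chi(\sF')$. If $\sF$ or $\sF'$ is instead a negligible projective, then $\sF\conv\sF'$ is the negligible projective $\sQ$ with $\chi(\sQ)=\chi(\sF)\chi(\sF')$.
\end{theorem}

\noindent With Proposition~\ref{prop:reduce}, this decomposes $\sM\times\sN$ and $\sM'\div\sN$ for all indecomposable modules and all $m$ and $n$.

\begin{proof}
The functor $\pi$ kills the $\sI_{t,0}$, sends the other zigzags to non-projective indecomposables, and sends negligible projectives to projectives. By \eqref{eq:tensor}, $\sF\conv\sF'$ is therefore the sum of a negligible projective, some copies of the $\sI_{t,0}$, and one zigzag with label $(i+i',J)$ for each $t\in r\circ r'$ and $J\in j*j'$. As $\chi$ is multiplicative, it remains to find the summands of levels $0$ and $1$. Minimal presentations $\sY_{T'}\to\sY_T\to\sF$ and $\sY_{S'}\to\sY_S\to\sF'$ give an exact sequence
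\begin{equation}\label{eq:pres}
\sY_{T'\otimes S}\oplus\sY_{T\otimes S'}\longrightarrow\sY_{T\otimes S}\longrightarrow\sF\conv\sF'\longrightarrow0.
\end{equation}

\emph{Case 1: $h+h'\ge2$, or one factor is a negligible projective.} Each of the three tensor products in \eqref{eq:pres} has a negligible factor, so is negligible. By Lemma~\ref{lem:level}, there is no summand of level $0$ or $1$, as claimed. If one factor is a negligible projective, then $\pi\sF\otimes\pi\sF'$ is projective and there are no zigzag summands at all.

\emph{Case 2: $h=h'=0$.} The left term of \eqref{eq:pres} is negligible, and $T\otimes S$ is the sum of $\bigoplus_{t\in r\circ r'}V_t$ and a negligible module. By Lemma~\ref{lem:level}, there is no summand of level $1$. There is exactly one of level $0$ in each orbit $t\in r\circ r'$, and none in the other orbits. This summand is either $\sI_{t,0}$ or has label $(i+i',J)$ with $J=\nu(i+i')\in j*j'$. If $\nu(i+i')\notin j*j'$, it must be $\sI_{t,0}$.

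Suppose that $\nu(i+i')\in j*j'$ and that the summand is nevertheless $\sI_{t,0}$. The part of $\sF\conv\sF'$ in the orbit $t$ is then $\sI_{t,0}\oplus\sH$, where $\sH$ has a negligible projective cover. Restrict $\xi\conv\xi'$ to the summand $\sY_{V_t}$. Its component in $\sI_{t,0}$ is killed by $\pi$, and its component in $\sH$ lifts to the projective cover. So the restriction of $\pi\xi\otimes\pi\xi'$ to $V_t$ factors through a projective, contradicting Lemma~\ref{lem:cup}.

\emph{Case 3: $h+h'=1$.} By commutativity, assume that $h=0$ and $h'=1$. Let $\sG$ be the kernel of $\sY_S\to\sF'$, noting that $S$ is negligible. Then $\pi\sG\simeq\Omega\,\pi\sF'$ is indecomposable and no $\sI_{t,0}$ lies in the socle of $\sG$, so $\sG$ is a zigzag with label $(i'+1,j')$. It has level $0$, because $\Hom(\sG,\sI_{r',0})\simeq\Ext^1(\sF',\sI_{r',0})\ne0$. Consider the exact sequence
\[
0\longrightarrow\sK\longrightarrow\sF\conv\sG\longrightarrow\sF\conv\sY_S\longrightarrow\sF\conv\sF'\longrightarrow0,
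\]
which defines $\sK$. By Case 1, $\sF\conv\sY_S$ is a negligible projective. Hence $\sF\conv\sF'$ has no summand of level $0$, and
\[
\Ext^1(\sF\conv\sF',\sI_{t,0})\simeq\Hom\bigl((\sF\conv\sG)/\sK,\,\sI_{t,0}\bigr).
\]

Since $\pi$ and the tensor product of $\cC$ are exact, $\pi\sK=0$. Thus $\sK$ is a direct sum of modules $\sI_{t,0}$, there being no extensions among these. Write $\sF\conv\sG=\sH_0\oplus\sH$, where $\sH_0$ collects all the summands $\sI_{t,0}$. We have $\sH_0\subseteq\sK$, as no $\sI_{t,0}$ embeds in a negligible projective. We also have $\sK\cap\sH\subseteq\rad\sH$, as no $\sI_{t,0}$ is a summand of $\sH$. The group above is therefore $\Hom(\sH,\sI_{t,0})$. By Case 2, it is one-dimensional if $t\in r\circ r'$ and $\nu(i+i'+1)\in j*j'$, and it is zero otherwise. A summand of level $1$ with label $(i+i',J)$ must have $J=\nu(i+i'+1)$, so Lemma~\ref{lem:level} gives \eqref{eq:main}.
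\end{proof}

\subsection{Examples}

Take $\cA=\TL$ and $\ell=3$. The orbit $r=1$ is $\{0,4,6,10,12,16,\dots\}$. Let $\sM_n=\sT^2_{1,0}|_n$ be the zigzag $\sI(0)\to\sI(4)\leftarrow\sI(6)$.

For $n=10$, $\widehat\sM_{10}=\sZ^0_1(1,1)$ has $\chi=[5]_z$. Since $\nu(2)=2\notin1*1$, an irreducible splits off:
\[
\sM_{10}\times\sM_{10}\simeq\bigl(\sI_{1,0}\oplus\sB^1_{1,2}\oplus\sP(2)\oplus\sP(4)\oplus\sP(8)\bigr)\big|_{20}.
\]
For $n=6$, the factor $\sI(10)$ is appended, so $\widehat\sM_6=\sT^3_{1,0}=\sZ^0_1(-1,2)$ has $\chi=[1]_z+[7]_z$. Now $\nu(-2)=3\in2*2$, and
\[
\sM_6\times\sM_6\simeq\bigl(\sT^5_{1,0}\oplus\sT^1_{1,2}\oplus\sP(2)\oplus\sP(4)\oplus\sP(8)\oplus\sP(10)\bigr)\big|_{12}.
\]

Finally, let $\sM$ be the costandard $\TL_{10}$-module $\sI(6)\leftarrow\sI(10)$. Then $\widehat\sM=\sZ^2_1(-1,3)$ and $\widehat{\TL_1}=\sZ^0_2(0,1)$, so the induced module is $\bigl(\sB^2_{2,2}\oplus\sP(5)\oplus\sP(11)\bigr)|_{11}$. The critical summand $\sP(11)$ appears to be missing from the formula for induced costandard modules in \cite{BRS}. Its presence can be seen directly, since $\sM$ maps onto $\sI(10)$, whose induction maps onto the $\TL_{11}$-module $\sI(11)=\sP(11)$.

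\end{document}
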